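\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\Y}{\mathcal Y}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\LARGE\bf Conformal Willmore Surfaces of Higher Genus in $\R^4$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:} Given a closed Riemann surface of genus $g\ge2$, we ask for which $k$ it has a conformal Willmore immersion into $\R^4$ with a point of density $k$ and Willmore energy $4\pi k$. Every $k\ge g+2$ occurs in every conformal class, and we prove that no smaller $k$ occurs in a generic hyperelliptic class. In a generic class of genus $g$, we prove that $k$ occurs if and only if $k\ge\frac23g+2$. Genericity is needed: in each genus we exhibit a hyperelliptic class in which $k=3$ occurs.
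\end{quote}

\section{Introduction}

The Willmore energy of an immersion $f:\Sigma\to\R^n$ of a closed surface is
\[
\W(f)=\frac14\int_\Sigma|\vec H|^2\,d\mu ,
\]
and its critical points are the Willmore immersions. By the inequality of Li and Yau \cite{LY}, a point of density $k$, that is, a point with $k$ preimages, forces $\W(f)\ge4\pi k$. Equality holds precisely when the inversion at this point is a minimal surface, which then has $k$ embedded planar ends. So the equality cases are Willmore immersions. Bryant \cite{Br} showed that all Willmore spheres in $\R^3$ arise in this way.

Here we fix the conformal class. For a closed Riemann surface $\Sigma$ of genus $g\ge1$ we put
\[
\N(\Sigma):=\left\{k\ge1\ \middle|\ \begin{array}{l}\text{some conformal immersion }f:\Sigma\to\R^4\text{ has}\\ \text{a point of density }k\text{ and }\W(f)=4\pi k\end{array}\right\}.
\]
Lamm and Sch\"atzle \cite{LS} proved that $\N(\Sigma)=\{k\ge3\}$ for every torus. In higher genus, Weiner \cite{We} obtained such immersions from algebraic curves. J.~Lee \cite[Theorem 5.6]{Le} constructed hyperelliptic minimal surfaces in $\R^4$ with $k$ embedded planar ends for $g+2\le k\le2g+1$. For three ends, Lee and Yeon \cite{LY1,LY2} proved uniqueness and nonexistence theorems under assumptions on the symmetries and the asymptotic planes. We know of no earlier lower bound for $\N(\Sigma)$ that grows with the genus.

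We call a property \emph{generic} if it holds outside a closed set of measure zero in the moduli space under consideration. Our first main result is the optimal extension of the theorem of Lamm and Sch\"atzle to all genera.

\medskip\noindent{\bf Theorem \ref{hyp}} {\it Let $g\ge2$. For every $\Sigma$ of genus $g$ and every $k\ge g+2$ there is a conformal Willmore immersion $\Sigma\to\R^4$ with exactly one point of density $k$ and energy $4\pi k$. For generic hyperelliptic $\Sigma$,
\[
\N(\Sigma)=\{k\mid k\ge g+2\}.
\]}

Together with \cite{LS}, this says that $k$ occurs in all conformal classes of genus $g\ge1$ if and only if $k\ge g+2$. The second main result gives the answer for almost every class.

\medskip\noindent{\bf Theorem \ref{gen}} {\it For a generic Riemann surface $\Sigma$ of genus $g\ge2$,
\[
\N(\Sigma)=\{k\mid k\ge\tfrac23g+2\}.
\]}

The word generic cannot be omitted from either statement.

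\medskip\noindent{\bf Theorem \ref{three}} {\it For every $g\ge1$, the curve $w^{g+1}=z/(1-z^2)$ of genus $g$ has a conformal Willmore immersion into $\R^4$ with a triple point and energy $12\pi$.}

\medskip
This is the curve of the Costa--Hoffman--Meeks surfaces \cite{HM}. Lee and Yeon \cite{LY3} constructed analogues of these surfaces in $\R^5$, where logarithmic ends appear. All ends of our examples are planar. We do not claim that they are embedded away from the triple point.

The existence statements in Theorems \ref{hyp} and \ref{gen} follow from Weiner's construction and classical facts on plane curves. The new part is the converse, where all minimal surfaces have to be excluded, not only the holomorphic ones. The Weierstrass data of a minimal surface with planar ends satisfy algebraic conditions and a real period condition. In \S\ref{per} we show that the real structure on $H^1(\Sigma,\C)$ is in general position with respect to all algebraic data. Hence the period problem has no solution unless there are enough parameters. This step combines the idea of Kleiman's transversality theorem \cite{Kl} with the use of monodromy familiar from functional transcendence. In \S\ref{cusp} we count the parameters on a cuspidal curve. There we use the splitting of the Gauss map in $\R^4$, see \cite{HO}, and the relation between quadrics of rank four and residual pencils due to Andreotti and Mayer \cite{AM}. Standard results on linear series are taken from \cite{ACGH}.

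\section{Willmore surfaces of higher genus}\label{ex}

Let $D$ be a reduced divisor of degree $k$ on $\Sigma$. We write $V_D$ for the space of meromorphic one-forms with at most double poles on $D$ and no residues. It has dimension $g+k$. A \emph{null form} with poles $D$ is a $\Phi\in V_D^4$ with $\sum\Phi_j^2=0$ which has no zero and has a pole at each point of $D$. We call it \emph{minimal} if all its periods are imaginary.

\begin{lemma}\label{inv}
We have $k\in\N(\Sigma)$ if and only if $\Sigma$ carries a minimal null form with $k$ poles. The corresponding immersions are Willmore and have exactly one point of density $k$.
\end{lemma}

\begin{proof}
This is essentially contained in \cite{We,LS}. If $D=f^{-1}(0)$ has $k$ points, then $X=f/|f|^2$ satisfies $\W(X)=\W(f)-4\pi k$. So if $\W(f)=4\pi k$, then $X$ is conformal and harmonic. Near a point of $D$ we have $|X|\asymp1/|z|$, hence
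\[
X=2\re(a/z)+b\log|z|+h
\]
with $a\neq0$, $b\in\R^4$ and $h$ harmonic. Conformality gives $a\cdot a=a\cdot b=0$. If $b\ne0$, then $|b\cdot f|\asymp|z|^2|\log|z||$, which contradicts the smoothness of $f$. Thus $\partial X$ is a minimal null form.

Conversely, a minimal null form gives the minimal immersion $X=2\re\int\Phi$, and we may assume that $X$ omits $0$. With $\ell(z)=2\re(a\bar z)$, we have near a pole
\[
\frac X{|X|^2}=\frac{\ell+|z|^2h}{2|a|^2+2\,\ell\cdot h+|z|^2|h|^2}.
\]
Hence $X/|X|^2$ extends to a smooth conformal immersion of energy $4\pi k$. It is Willmore by conformal invariance and continuity. A second point of density $k$ would make $X$ a cone by the monotonicity formula, which is impossible.
\end{proof}

\begin{proposition}\label{plane}
Every $\Sigma$ satisfies $\N(\Sigma)\supseteq\{k\ge g+2\}$. For $\Sigma$ in a nonempty Zariski open subset of the moduli space, $\N(\Sigma)\supseteq\{k\ge\frac23g+2\}$.
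\end{proposition}

\begin{proof}
Take a holomorphic immersion $\Sigma\to\PP^2$ of degree $k$ and remove a transversal line. This gives a holomorphic immersion into $\C^2$ with $k$ simple poles, so $k\in\N(\Sigma)$.

Let $k\ge g+2$ and fix $p_0\in\Sigma$. The line bundles $L$ of degree $k$ for which $L(-2p)$ or $L(-p_0-p)$ is special for some $p$ are of the form $K+2p-F$ or $K+p_0+p-F$. Here $F$ is effective of degree $2g-k\le g-2$, so they depend on at most $g-1$ parameters. A general $L$ therefore defines a birational immersion into $\PP^{k-g}$, and so does a general net in $|L|$ into $\PP^2$.

On a general curve, nets of degree $k$ exist if and only if $3k\ge2g+6$, by the Brill--Noether theorem. A general one maps the curve birationally onto a nodal plane curve of degree $k$, see \cite{EH} and \cite[Theorem 1.8]{HMo}. Only the finitely many $k\le g+1$ remain to be considered, so the second claim follows.
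\end{proof}

\begin{theorem}\label{three}
For $g\ge1$, the curve $\Sigma:\ w^{g+1}=z/(1-z^2)$ has genus $g$ and $3\in\N(\Sigma)$.
\end{theorem}

\begin{proof}
The projection $z$ is totally ramified over $0,\pm1,\infty$ and unramified elsewhere, so the genus is $g$. Put $\theta=dz/(1-z^2)$. For $a,b>0$ consider
\[
\Omega_1=w\theta+a\,\overline{\theta/w},\qquad
\Omega_2=\sqrt{a/b}\,\bigl(-w\theta/z+b\,\overline{z\theta/w}\bigr).
\]
Over the points $0,\pm1,\infty$, the orders of the four meromorphic forms are
\[
w\theta:(g+1,-2,g+1),\quad \theta/w:(g-1,0,g-1),\quad w\theta/z:(0,-2,2g+2),\quad z\theta/w:(2g,0,-2).
\]
They have no other zeros or poles. Each $\Omega_j$ is an eigenform of $\sigma(z,w)=(-z,e^{i\pi/(g+1)}w)$. The deck transformation $\sigma^2$ fixes the poles and multiplies the four forms by constants different from $1$, so there are no residues. The map $\int(\Omega_1,\Omega_2)$ into $\C^2$ is conformal, since $a\theta^2-(a/b)\,b\,\theta^2=0$. It remains to make it single valued.

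The preimage of $[-1,1]$ is a graph whose complement is a disc. So $H_1(\Sigma)$ is generated by the $\sigma$-translates of $\Gamma-\sigma^2\Gamma$, where $\Gamma$ is the lift of $[0,1]$ with $w\ge0$. We have
\[
2w\theta+g\,w\,dz=(g+1)\,d(zw),\qquad 2w\theta/z-w\,dz/z=(g+1)\,dw .
\]
Hence all periods vanish if
\[
a\int_\Gamma\frac\theta w=\frac g2\int_\Gamma w\,dz,\qquad b\int_\Gamma\frac{z\theta}w=\frac12\int_\Gamma\frac{w\,dz}z .
\]
The four integrals are finite and positive, so this determines $a,b>0$. We obtain a minimal null form with three poles.
\end{proof}

\section{Real periods for generic conformal classes}\label{per}

From now on $g\ge2$. We use two algebraic families of curves $\Sigma_b$, $b\in\B$. The first is the universal family with level three structure. The second is $y^2=\prod_{i=1}^{2g+2}(x-e_i)$ with distinct $e_i\in\C$. In both cases $\B$ is smooth and irreducible, and the monodromy group has finite index in $\Sp(2g,\mathbb Z)$; for the second family this is due to A'Campo \cite{AC}. It is therefore Zariski dense in $\Sp:=\Sp(2g,\C)$.

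The word \emph{general} refers to the Zariski topology. The spaces $H_b=H^1(\Sigma_b,\C)$ form an algebraic vector bundle, the de Rham bundle. The class $[\varphi]$ of $\varphi\in V_D$ depends algebraically on $(b,D,\varphi)$. The real subspace $H^1(\Sigma_b,\R)$ does not depend algebraically on $b$, and we exploit this as follows.

\begin{proposition}\label{trans}
Let $\Y$ be a semialgebraic subset of the bundle with fibres $\PP(\Sym^2H_b)$. Assume that the symplectic orbit of each point of $\Y$ has complex dimension at least $o$. Assume also that $\dim_\R\Y_b<o$ for all $b$ in a dense open set. Then for generic $b$, no point of $\Y_b$ is real with respect to $H^1(\Sigma_b,\R)$.
\end{proposition}

\begin{proof}
After passing to a Zariski open subset, which does not change the monodromy group, $\B$ is affine and the de Rham bundle has an algebraic symplectic trivialization. Then $H^1(\Sigma_b,\R)=P(b)\R^{2g}$, where $P$ is a holomorphic map from the universal cover of $\B$ to $\Sp$. Deck transformations multiply $P$ from the right by the monodromy. Put $n=\dim_\C\Sp$ and
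\[
N=\{(b,A)\in\B\times\Sp\mid A^{-1}\Y_b\text{ contains a real point of }\PP(\Sym^2\C^{2g})\}.
\]
The real points of an orbit of complex dimension $o'$ have real dimension at most $o'$. So the matrices that move a given point of $\Y_b$ to a real point have real codimension at least $o$. Hence the semialgebraic set $N$ has dimension less than $2\dim_\C\B+2n$.

The set $N$ is invariant under right multiplication by $\Sp(2g,\R)$, which has dimension $n$. Thus its image under
\[
(b,A)\mapsto(b,\bar b,A\bar A^{-1})\in\B\times\bar\B\times\Sp
\]
has real dimension less than the complex dimension of the target. Some regular function $\Theta\ne0$ therefore vanishes on this image. If $\Y_b$ contains a real point, then $b$ is a zero of the real analytic function $\Theta(b,\bar b,P(b)\overline{P(b)}^{-1})$.

Suppose that this function vanishes identically. By polarization, $\Theta(b,\bar b',P(b)\overline{P(b')}^{-1})=0$ for all $b,b'$ in the universal cover. Applying deck transformations to $b$ alone gives
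\[
\Theta\bigl(b,\bar b',P(b)\,A\,\overline{P(b')}^{-1}\bigr)=0
\]
for all $A$ in the monodromy group. Zariski density yields $\Theta=0$, a contradiction.
\end{proof}

Up to a constant factor, the cup product of two forms in $V_D$ with local expansions $\varphi=(az^{-2}+b+\dots)dz$ and $\psi=(a'z^{-2}+b'+\dots)dz$ is
\begin{equation}\label{cup}
\omega(\varphi,\psi)=\sum_{p\in D}(a'b-ab').
\end{equation}
To a null form we associate
\[
\rho=\dim\operatorname{span}\{[\Phi_j]\},\qquad \Pi=\sum[\Phi_j]^2\in\Sym^2H_b,\qquad G=(\omega(\Phi_i,\Phi_j))\in\mathfrak{so}(4,\C).
\]
We call $\rho$ the \emph{period rank}. Note that $G\neq0$ if $\rho>g$. Let $G^\pm$ be the self-dual and anti-self-dual parts of $G$. We put $\kappa=(G^+\cdot G^+)/(G^-\cdot G^-)$, where the product is complex bilinear.

If $\Phi$ is minimal, then $\Pi$ is real and $G$ is a multiple of a real matrix. Moreover, after a real rotation, $\Phi$ is \emph{normalized}: $\Phi_j$ is exact for $j>\rho$.

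\begin{corollary}\label{count}
Consider a constructible family of null forms over $\B$ for which the points $[\Pi]$ depend on at most $q$ complex parameters when $b$ is general. For generic $b$, it contains no minimal null form of any of the following types:
\begin{enumerate}
\item[(a)] $\rho=2$ and $q\le2g-2$.
\item[(b)] $\rho=3$ and $q\le3g-4$; or $\rho=3$, $G\ne0$ and $q\le3g-3$.
\item[(c)] $\rho=4$ and $q\le4g-7$; or $\rho=4$, $G\ne0$ and $q\le4g-6$; or $\rho=4$, both $G^\pm\ne0$ and $q\le4g-5$.
\item[(d)] $\rho=4$, both $G^\pm\ne0$ and $q=4g-4$, provided that $\kappa$ is nonconstant on every component of the total family which has $4g-4$ such parameters over a general $b$.
\end{enumerate}
\end{corollary}

\begin{proof}
Keep only the members of the given type which can be normalized by a real rotation and whose $G$ is a multiple of a real matrix. Their points $[\Pi]$ form a semialgebraic set $\Y$.

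By Witt's theorem, the independent $\rho$-tuples in $H_b$ with a given Gram matrix form one symplectic orbit, of dimension $2g\rho-\rho(\rho-1)/2$. The point $[\Pi]$ determines such a tuple up to the free action of $\C^*O(\rho,\C)$. So the orbit of $[\Pi]$ has dimension
\[
2g\rho-\rho(\rho-1)-1+\dim\bigl(\C^*O(\rho,\C)\cdot G\bigr).
\]
The last term is at least $3$ if $\rho\ge3$ and $G\ne0$. It is $5$ if $\rho=4$ and both $G^\pm\neq0$. In (a)--(c), the orbit dimension is thus larger than $2q$. In (d) it equals $2q$, but $\kappa$ is real on $\Y$, so $\dim_\R\Y_b<2q$ on a dense open set of $b$. Now apply Proposition \ref{trans}.
\end{proof}

\section{Null forms and cuspidal curves}\label{cusp}

Let $C=\Sigma_D$ be the curve obtained from $\Sigma$ by admitting only those local functions whose derivative vanishes on $D$. It has $k$ ordinary cusps and arithmetic genus $\gamma=g+k$. Its dualizing sheaf $K_C$ is a line bundle with $H^0(K_C)=V_D$.

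A line bundle on $C$ is a line bundle on $\Sigma$ together with one gluing parameter at each cusp, namely the line spanned by the $1$-jet of a local generator. A section that vanishes at a cusp vanishes there to second order. So a linear series on $C$ is ramified at each cusp which is not a base point, and it determines the gluing parameter there.

A null form generates $K_C$, and therefore
\[
\begin{pmatrix}\Phi_1+i\Phi_2&\Phi_3+i\Phi_4\\-\Phi_3+i\Phi_4&\Phi_1-i\Phi_2\end{pmatrix}=(s_it_j)_{i,j=1,2}.
\]
Here $s_1,s_2$ and $t_1,t_2$ generate line bundles $L$ and $M$ on $C$ with $L\otimes M=K_C$. Put $Q=\sum\Phi_j^2\in\Sym^2V_D$; its image in $\Sym^2H^1(\Sigma,\C)$ is $\Pi$. If one of the two pairs is linearly dependent, then $Q=0$, and for a minimal form this means $\rho=0$. Otherwise $[Q]$ depends only on the pencils $s=\langle s_1,s_2\rangle$ and $t=\langle t_1,t_2\rangle$.

Up to labelling and a common constant, $G^\pm$ are the binary quadratic forms
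\[
G^+(\sigma)=\omega(\sigma t_1,\sigma t_2)\quad(\sigma\in s),\qquad G^-(\tau)=\omega(s_1\tau,s_2\tau)\quad(\tau\in t).
\]
We have $\kappa=\det G^+/\det G^-$, and the Pfaffian of $G$ is a constant multiple of $\det G^+-\det G^-$. By (\ref{cup}),
\begin{equation}\label{diag}
\omega(s_1\tau,s_2\tau)=\sum_{p\in D}\lambda_p\,\tau(p)^2 ,
\end{equation}
where $\lambda_p\neq0$ if and only if $s$ has ramification index exactly two at $p$.

Write $S=H^0(C,L)$ and $W=H^0(C,M)$, and let
\[
d=\deg L,\qquad r=\dim S-1,\qquad r'=\dim W-1,\qquad c=d-2r=\gamma-1-r-r'.
\]
The last equality is the Riemann--Roch theorem. Multiplication of sections has no zero divisors, so Hopf's lemma on bilinear maps gives
\begin{equation}\label{hopf}
\dim(S\cdot W)\ge r+r'+1=\gamma-c .
\end{equation}
In particular $c\ge0$, which is Clifford's inequality on $C$.

Fix $\Sigma$, $k$, $d$ and $r$ with $r,r'\ge1$. Let $\LL$ be the constructible set of all $(D,L)$ with these invariants for which $L$ and $M=K_C\otimes L^{-1}$ are generated at the cusps. The next lemma is the main estimate.

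\begin{lemma}\label{dimL}
We have $\dim\LL\le\delta(c)$, where $\delta(c)=\max\{c,\,2c+2-g\}$ for arbitrary $\Sigma$, and $\delta(c)=2c+2-g$ if $\Sigma$ is general in moduli.

Suppose that a component of $\LL$ has dimension $2c+2-g>c$. Then its general member has a subset $D_1\subseteq D$ such that $A=H^0(L(-2D_1))\subseteq S$ is a general nonspecial pencil of degree $c+2$ on $\Sigma$. This pencil is ramified on $D-D_1$, and $W$ is the complete series residual to $A$ on $\Sigma_{D-D_1}$.
\end{lemma}

\begin{proof}
Choose $D_1\subseteq D$ imposing independent conditions on $S$, with $j=\deg D_1\le r-1$ as large as possible. Let $A\subseteq S$ consist of the sections vanishing on $D_1$. Let $D_2\supseteq D_1$ be the set of all cusps where $A$ vanishes, and put $l=\deg D_2-j$ and $c_0=c-2l$. We regard $A$ as a series in $L(-2D_2)$ on $\Sigma$, and we claim that it depends on at most $\delta(c_0)$ parameters.

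If $j=r-1$, then $A$ is a pencil of degree $c_0+2$. Otherwise $D_2=D$, and $A$ is a complete series with $h^0\ge3$, with $h^1=h^0(\Sigma,M)\ge2$, and with Clifford index $c_0$. On a general curve, the Brill--Noether theorem gives at most $2c_0+2-g$ parameters in both cases. In the second case this follows from $h^0h^1\ge2(h^0+h^1-2)=2(g-1-c_0)$. On an arbitrary curve, special bundles of degree $n$ with $h^0=a$ depend on at most $n-2(a-1)$ parameters, by Martens' theorem. This gives at most $c_0$ parameters in the second case and for special pencils. Nonspecial pencils of degree $c_0+2$ depend on $2c_0+2-g$ parameters. The claim follows.

Next we recover $(D,L)$ from $A$. The points of $D-D_2$ are ramification points of $A$, and $A$ determines the gluing there. The points of $D_2-D_1$ and the gluing at them require $2l$ more parameters. Up to finitely many choices, this determines $C'=\Sigma_{D-D_1}$ and the bundle $L'=L(-2D_1)$ on $C'$.

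We have $H^0(C',L')=A$, and $K_{C'}\otimes L'^{-1}$ is the pull-back of $M$. By Riemann--Roch,
\[
h^0(C',K_{C'}\otimes L'^{-1})=(r+1-j)-(d-2j)+(\gamma-j)-1=r'+1 .
\]
So this space of sections is $W$. The points of $D_1$ are among the finitely many ramification points of $W$, and $W$ determines the gluing of $M$ there. Therefore
\[
\dim\LL\le\max_l\,\bigl(\delta(c-2l)+2l\bigr)\le\delta(c).
\]
The value $2c+2-g>c$ can be reached only if $l=0$ and $A$ is a general nonspecial pencil.
\end{proof}

Over a component $\LL'$ of $\LL$, the data $(D,L,s,t)$ form a bundle whose fibre is a product of two Grassmannians. The total space has dimension
\begin{equation}\label{dimZ}
\dim\LL'+2(r-1)+2(r'-1)=\dim\LL'+2\gamma-6-2c .
\end{equation}
This equals $g+2k-4$ if $\dim\LL'=2c+2-g$, and $2\gamma-6-c$ if $\dim\LL'=c$.

\begin{lemma}\label{pencil}
Let $s$ be a general nonspecial pencil of degree $d\ge g+1$ on any $\Sigma$, with ramification divisor $R$. For $D\subseteq R$, let $W_D$ be the complete series residual to $s$ on $\Sigma_D$.
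\begin{enumerate}
\item[(a)] The pencil has no base point and $R$ is reduced. If $d\ge g+2$, the monodromy group of $R$, as $s$ varies, is the full symmetric group.
\item[(b)] If $\dim W_D\ge2$, then the quadratic form (\ref{diag}) does not vanish identically on $W_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=g+1$, the bundles with a base point, and those of the form $3p+F$ with $F\ge0$, depend on at most $g-1$ parameters. For $d\ge g+2$, the pencil $s$ is a general projection of the immersed plane curve from Proposition \ref{plane}. Then $R$ is a general line section of the dual curve, and (a) follows from the uniform position theorem \cite[III.1]{ACGH}.

As $s$ is nonspecial, evaluation embeds $W_R$ into $\C^R$. By Riemann--Roch its codimension $n$ is at most $d-g-1$. The space $W_D$ consists of the elements of $W_R$ supported in $D$. All $\lambda_p$ are nonzero, so (b) is clear if $n=0$.

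Otherwise $d\geq g+2$, and by (a) the space $W_R$ projects isomorphically onto any $\deg R-n$ of the coordinates. Hence $\deg D\ge n+2$. Moreover $W_R$ has a basis in which any two vectors are supported in a common set of $n+2$ points. If (\ref{diag}) vanished on $W_D$, then by monodromy it would vanish for all subsets of the same size, and so on $W_R$. This is impossible, as $n<d+g-1=\frac12\deg R$.
\end{proof}

For $\rho<4$ we also use the exact components. Let $E_D\subset V_D$ be the space of exact forms, and put $m=\dim E_D=h^0(\Sigma,D)-1$. Let $I_D$ be the kernel of the multiplication map $\Sym^2V_D\to H^0(K_C^2)$. It contains no nonzero element of rank at most two. Let $Y_D\subseteq\PP I_D$ be the projective variety of elements of rank three, with the convention $\dim\emptyset=-1$.

\begin{lemma}\label{exact}
For fixed $D$, the points $[\Pi]$ of normalized null forms depend on at most $2m-2$ parameters if $\rho=2$, and on at most $m+\dim Y_D$ parameters if $\rho=3$.
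\end{lemma}

\begin{proof}
Consider the closed cone of pairs $(Q_1,Q_2)\in\Sym^2V_D\times\Sym^2E_D$ with
\[
Q_1+Q_2\in I_D,\qquad \operatorname{rank}Q_1\le\rho,\qquad \operatorname{rank}Q_2\le4-\rho .
\]
A normalized form gives such a pair, and $\Pi$ is the image of $Q_1$. Every component of the cone contains the origin. So its dimension is at most the number of parameters of $Q_2$ plus the dimension of the fibre $Q_2=0$.

For $\rho=2$ the fibre is a point, and $Q_2$ has at most $2m-1$ parameters; if $m=0$ there is no such null form. For $\rho=3$ the fibre is the cone over $Y_D$, and $Q_2$ has $m$ parameters. Projectivizing gives the claim.
\end{proof}

\section{Nonexistence for generic conformal classes}

\begin{lemma}\label{low}
Assume that $m\le1$, or that $\Sigma$ is hyperelliptic and $k\le g+1$. Then no minimal null form with poles $D$ has $\rho\le1$.
\end{lemma}

\begin{proof}
We may assume $\Phi_2,\Phi_3,\Phi_4\in E_D$. If $m\le1$, then all four components are multiples of one form $dF$, where $F$ has simple poles. Since $F$ has a ramification point outside $D$, the form $\Phi$ has a zero.

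In the hyperelliptic case with $m\ge2$, the divisor $D$ is special, so all functions in $H^0(\Sigma,D)$ are functions of $x$. At a Weierstrass point outside $D$, the forms $\Phi_2,\Phi_3,\Phi_4$ vanish, and hence so does $\Phi_1$.
\end{proof}

\begin{theorem}\label{gen}
For generic $\Sigma$ of genus $g\ge2$, we have $\N(\Sigma)=\{k\ge\frac23g+2\}$.
\end{theorem}

\begin{proof}
For $g=2$ this is Theorem \ref{hyp} below. Let $g\ge3$. By Proposition \ref{plane} and Lemma \ref{inv}, we have to exclude minimal null forms with $3k<2g+6$. For such $k$ we have $k\le g$, and $m\le1$ by the Brill--Noether theorem.

Lemma \ref{low} excludes $\rho\le1$. For $\rho=2$, Lemma \ref{exact} leaves at most $k\le2g-2$ parameters, namely those of $D$. For $\rho\ge3$, Lemma \ref{dimL} and (\ref{dimZ}) leave at most
\[
g+2k-4\le3g-4\le4g-7
\]
parameters. Corollary \ref{count} applies in each case.
\end{proof}

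\section{Nonexistence for hyperelliptic conformal classes}

In this section $\Sigma$ belongs to the hyperelliptic family, $\hh$ is its pencil of degree two, and $k\le g+1$. If $g=2$ and $k\le2$, then (\ref{dimZ}) is at most $2$, and $G\neq0$ for $\rho\ge3$. So Corollary \ref{count} excludes every $\rho\ge2$, and we may assume that $k=3$ when $g=2$.

The number $m$ is the number of conjugate pairs in $D$, with one exception: $m=1$ if $k=g+1$ and there is no such pair. Put $\varepsilon=1$ if $m=1$, and $\varepsilon=0$ otherwise. The set $\Delta_m$ of divisors with given $m$ then satisfies
\begin{equation}\label{meps}
\dim\Delta_m\le k+\varepsilon-m,\qquad m+\varepsilon\le\max\{2,(g+1)/2\}.
\end{equation}
In low genus we need the following variant of the parity argument for theta characteristics, compare \cite{Ha}.

\begin{lemma}\label{theta}
Let $g\le3$, $k\geq1$, and let $L$ be a square root of $K_C$ on $C=\Sigma_D$. If $D$ is general, then $h^0(L)\le1$. If $k\ge2$ and $k-1$ of the points of $D$ are general, then $h^0(L)\le2$.
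\end{lemma}

\begin{proof}
For some theta characteristic $\vartheta$ on $\Sigma$, the space $H^0(L)$ is the space $U_D$ of sections of $\vartheta$ with at most simple poles on $D$ and no constant terms there. Those elements of $U_{D+p}$ that have no pole at $p$ are the elements of $U_D$ vanishing at $p$. So $\dim U_{D+p}\le\dim U_D+1$.

Suppose that $\sigma'\in U_D$ and $\sigma'(p)\ne0$. The residue theorem for $\sigma\sigma'$ shows that no $\sigma\in U_{D+p}$ has a pole at $p$. Thus adding a general point lowers a positive dimension by one. Since $h^0(\vartheta)\le2$, the lemma follows by induction.
\end{proof}

\begin{proposition}\label{r23}
For generic hyperelliptic $\Sigma$, no minimal null form with $k\le g+1$ has $\rho\in\{2,3\}$.
\end{proposition}

\begin{proof}
For $\rho=2$ and $g\ge3$, Lemma \ref{exact} and (\ref{meps}) give at most $k+\varepsilon+m-2\le2g-2$ parameters, and Corollary \ref{count}(a) applies. For $\rho=3$ they give at most $\max\{k,T\}$ parameters, where
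\[
T=m+\dim\{(D,[Q'])\mid D\in\Delta_m,\ [Q']\in Y_D\}.
\]
The value $k$ is within the bounds of Corollary \ref{count}(b), so we have to estimate $T$.

Write $Q'=\varphi_1\varphi_3-\varphi_2^2$. Let $D'\subseteq D$ be the set of poles of the $\varphi_i$, let $k'=\deg D'$, and let $C'=\Sigma_{D'}$. The $\varphi_i$ map $C'$ to a conic, so
\[
(\varphi_1,\varphi_2,\varphi_3)=\eta\,(s_1^2,s_1s_2,s_2^2).
\]
Here $s$ is a base point free pencil in a bundle $L$ on $C'$, and $\eta\in H^0(K_{C'}\otimes L^{-2})$ has a divisor $B$ disjoint from the cusps. In this proof $d,r,c$ refer to $L$ on $C'$. Put $e=\deg B$ and $\beta=h^0(C',B)-1$. Then
\[
2d+e=2(g+k'-1),\qquad \beta\le e/2 .
\]
We count in two ways, for fixed values of these integers. Choosing $(D',L)$ by Lemma \ref{dimL}, and then $s$, $\eta$ and $D-D'$, gives
\begin{equation}\label{I}
T\le m+\delta(c)+2(r-1)+\beta+k-k'.
\end{equation}
Alternatively we choose $D$ first. The divisor $B$ imposes $e-\beta$ conditions on $V_{D'}$, and a subdivisor supported on at most $e-\beta$ points imposes the same conditions. As $H^0(K_{C'}(-B))\ne0$, this subdivisor determines $B$ up to finitely many choices. Further, $B$ determines $L$ up to finitely many choices. Hence
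\begin{equation}\label{II}
T\le k+\varepsilon+e-\beta+2(r-1).
\end{equation}
If $\delta(c)=c$, then (\ref{I}) gives the first of the following bounds. Otherwise the sum of (\ref{I}) and (\ref{II}) gives the second:
\begin{equation}\label{III}
T\le m+g+k-3\le m+2g-2,\qquad 2T\le m+\varepsilon+g+2k+k'-4\le m+\varepsilon+4g-1 .
\end{equation}
For $g\ge4$, both imply $T\le3g-4$, and we are done.

For $g\le3$ we use one more observation. If $0<e\le2g-2$ and $\beta=e/2$, then by Clifford's theorem on $\Sigma$ the series $H^0(C',B)$ is the complete series $|\beta\hh|$. It is ramified on $D'$, so $D'$ consists of Weierstrass points. The count leading to (\ref{II}) then gives
\begin{equation}\label{IV}
T\le m+k-k'+e/2+2(r-1).
\end{equation}

\emph{Genus three.} By (\ref{III}) we have $T\le6$, which settles the case $G\ne0$. If $G=0$, the classes $[\Phi_j]$ of a minimal form span a real Lagrangian subspace. By (\ref{cup}), each $\xi\in H^0(K-D)$ is orthogonal to this subspace, so $\xi$ and $\bar\xi$ lie in it. Then $\int\xi\wedge\bar\xi=0$ and $\xi=0$. Thus $D$ is nonspecial and $m\le1$. Under this assumption we show $T\le5$.

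For $c\le1$ this follows from (\ref{III}). If $c\ge2$ and $r\ge2$, then $(d,r,k',e)=(6,2,4,0)$. By Lemma \ref{theta}, $D$ depends on at most two parameters, so $T\le1+2+2$. If $r=1$ and $e=0$, we use (\ref{II}). There remain, with $r=1$,
\[
(d,k',e)=(4,3,2),\ (4,4,4),\ (5,4,2).
\]
By (\ref{IV}) we may assume $\beta<e/2$. Then (\ref{I}) gives $T\le5$, unless $s$ is a general pencil of degree five.

For such a pencil $\deg R=14$. A section of $L^2$ on $\Sigma_R$ is a function $u$ with at most double poles on the fibre $s=\infty$ whose differential vanishes on $R$. Then $du/ds\in H^0(\Sigma,L)$, so $h^0(\Sigma_R,L^2)\le4$. By Riemann--Roch, $h^0(\Sigma_R,K_{\Sigma_R}\otimes L^{-2})\le10$. This space embeds into $\C^R$, so there is a set $D'$ of four points which supports no nonzero element of it. For this $D'$ there is no $\eta$. By Lemma \ref{pencil}(a) the same holds for every $D'$ of degree four. Hence $T\le5$.

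\emph{Genus two.} Here $m=1$, and we show $T\le3$. For $c=0$ this is (\ref{III}). For $c\ge1$ we have $r=1$. If $e=0$, then $D$ is not general by Lemma \ref{theta}, so $T\le1+2$. If $e>0$, then $(d,k',e)=(3,3,2)$, and (\ref{I}) or (\ref{IV}) gives $T\le3$.

As $G\neq0$ for $\rho=3$, this excludes $\rho=3$. If $\rho=2$, then $Q$ itself has rank three, because $m=1$. So it depends on at most $T-1\le2$ parameters, and Corollary \ref{count}(a) applies.
\end{proof}

For $\rho=4$ we begin with the largest family.

\begin{proposition}\label{weier}
For generic hyperelliptic $\Sigma$, no minimal null form with $\rho=4$ has its poles at $k=g+1$ Weierstrass points.
\end{proposition}

\begin{proof}
Let $D$ lie over $e_1,\dots,e_k$, and write $y^2=P\tilde P$ with $P=\prod_{i\le k}(x-e_i)$. Then $V_D$ consists of the forms $\varphi\,dx/(Py)$, where $\varphi$ is a polynomial of degree at most $2g$. So $s$ and $t$ are pencils of polynomials whose degrees add up to $2g$. They range over a space of dimension $4g-4$ which does not depend on the curve.

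Let $\Wr$ denote the Wronskian. Up to a constant, (\ref{cup}) becomes $\sum c_i\Wr(\varphi,\psi)(e_i)$, where $c_i^{-1}=P'(e_i)^3\tilde P(e_i)$. Hence
\[
G^+(\sigma)=\sum_{i\le k} c_i\Wr_t(e_i)\,\sigma(e_i)^2,\qquad G^-(\tau)=\sum_{i\le k} c_i\Wr_s(e_i)\,\tau(e_i)^2 .
\]
The map $\B\to\C^{2k}$, $b\mapsto(e_i,c_i)_{i\le k}$, is dominant with finite fibres. We fix $s,t$ and vary these $2k$ parameters.

The curve $v(x)=\Wr_t(x)\,(s_1^2,s_1s_2,s_2^2)(x)$ spans $\C^3$. So the tuples $(e_i)$ for which the $v(e_i)$ span a space of dimension $j<3$ depend on at most $j$ parameters. For these, $G^+=0$ leaves $k-j$ parameters for the $c_i$. For all other tuples it imposes three conditions. As $k\ge3$, the locus $G^+=0$ has codimension at least three, and likewise $G^-=0$. For general $b$, the pairs $(s,t)$ with $G^+=0$ or $G^-=0$ therefore depend on at most $4g-7$ parameters. They are excluded by Corollary \ref{count}(c).

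The coefficients of $c_1c_2$ in $\det G^+$ and $\det G^-$ are
\[
\Wr_t(e_1)\Wr_t(e_2)\bigl(s(e_1)\wedge s(e_2)\bigr)^2\quad\text{and}\quad\Wr_s(e_1)\Wr_s(e_2)\bigl(t(e_1)\wedge t(e_2)\bigr)^2 .
\]
If $\kappa$ is constant, these are proportional as functions of $e_1,e_2$. Comparing their zeros for general $e_2$ shows that $s$ and $t$ have the same fibres. Then the pencils coincide and $\rho\le3$. So $\kappa$ is nonconstant when $\rho=4$, and Corollary \ref{count}(d) applies.
\end{proof}

\begin{proposition}\label{r4}
For generic hyperelliptic $\Sigma$, no minimal null form with $k\le g+1$ has $\rho=4$.
\end{proposition}

\begin{proof}
By Proposition \ref{weier} we may discard the case of $g+1$ Weierstrass points. We first show that then
\begin{equation}\label{cliff}
k=g+1\quad\Longrightarrow\quad c\ge2\ \text{ if }g\ge3,\qquad c\ge1\ \text{ if }g=2 .
\end{equation}
Assume the contrary. After exchanging $L$ and $M$ we have $d\le\gamma-1=2g$. If $L$ is special on $\Sigma$, then $L=a\hh$, since it has no base point. Now $c\le1$ forces $r=a$. So $S$ is the complete series $|a\hh|$, which is ramified only at Weierstrass points.

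If $L$ is nonspecial, then $r\le d-g$. This forces $d=2g-c$ and $S=H^0(\Sigma,L)$. Each $p\in D$ is a ramification point of $S$, so $L\sim K+2p-F_p$ with $F_p$ effective of degree $c$. Let $p\ne p'$ be points of $D$. If $c=0$, then $2p\sim2p'$, so both are Weierstrass points. If $c=1$, then $2p+F_{p'}\sim2p'+F_p$ are distinct divisors of degree $3\le g$. They thus lie in a pencil $\hh+p_0$ with base point $p_0$. Neither $p$ nor $p'$ is a Weierstrass point, as otherwise $L$ would have a base point. Hence $p=p_0=p'$, a contradiction. This proves (\ref{cliff}).

\emph{The case $g\ge3$.} Let $\LL'$ be a component of the open part of $\LL$ where $L$ and $M$ have no base points. Let $Z$ be the space of data $(D,L,s,t)$ over it.

Suppose first that $\dim\LL'\le c$. By (\ref{dimZ}) and (\ref{cliff}), $\dim Z\le4g-6$. This suffices when $G\ne0$, and in particular when $g=3$. Let $g\ge4$ and $\dim Z=4g-6$, so that $\gamma-c\ge2g-1$. By (\ref{hopf}), the image of $S\cdot W$ in cohomology has dimension at least $2g-1-m>g$. It is therefore not isotropic, and $G\not\equiv0$ on $Z$. So the locus $G=0$ has dimension at most $4g-7$, and Corollary \ref{count}(c) applies.

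Suppose next that $\dim\LL'>c$. Then $\dim Z\le3g-2\le4g-5$, and $\dim Z=3g-2$ requires $\dim\LL'=2c+2-g$. In that event we take $s=A$ from Lemma \ref{dimL}, and Lemma \ref{pencil}(b) shows that $G^-\not\equiv0$ on $Z$. Exchanging $L$ and $M$ gives $G^+\not\equiv0$. Thus in any case the locus where $G^+$ or $G^-$ vanishes has dimension at most $3g-3$. This is at most $4g-7$ if $g\ge4$. It equals $4g-6$ if $g=3$, where $G\ne0$. Again Corollary \ref{count}(c) applies.

\emph{The case $g=2$.} Here $G\neq0$ and $\dim Z\le4$. By (\ref{cliff}) we may assume $r=1$ and $d\in\{3,4\}$. Then $L$ is nonspecial on $\Sigma$, and evaluation embeds $W$ into $\C^D=\C^3$. By Corollary \ref{count}(c) and (d), it suffices to prove two things:
\begin{enumerate}
\item[(i)] The loci $G^+=0$ and $G^-=0$ have dimension at most two.
\item[(ii)] On a component with four parameters, either $\kappa$ is nonconstant or there is no minimal form with $\rho=4$ and both $G^\pm\ne0$.
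\end{enumerate}
We use Riemann's count of branch values. On a general curve of genus two, the pencils of degree $d$ with at most $2d+2-j$ branch values depend on at most $2d-4-j$ parameters. This applies in particular if $j$ of the coefficients $\lambda_p$ vanish.

Let $d=4$, so that $W$ is a plane. If (\ref{diag}) vanishes on $W$, then some $\lambda_p$ is zero. If two are zero, there are at most two parameters. If exactly one is zero, then $W$ contains the corresponding coordinate vector, which means $L\sim K+2p$ on $\Sigma$. Moreover $s$ contains a section vanishing to third order at $p$, and this section is unique up to a factor since $h^0(K-p)=1$. So again there are at most two parameters. As $M$ also has degree four, (i) follows by symmetry.

By Lemma \ref{pencil}(a) there is at most one component of dimension four. It is thus preserved by the exchange of $s$ and $t$, which inverts $\kappa$. So if $\kappa$ is constant on it, then $\kappa=\pm1$. But a minimal form as in (ii) has $\kappa>0$, and $\kappa\ne1$ because its Pfaffian is nonzero. This proves (ii).

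Let $d=3$, so that $W=\C^3$. The $\lambda_p$ do not all vanish, so for each $s$ there are only finitely many $t$ with $G^-=0$. This gives (i) for $G^-$.

The form $G^+$ depends linearly on $t_1\wedge t_2\in\Lambda^2W$, and this linear map is never zero. Otherwise $\sigma W$ would be isotropic of dimension three for each $\sigma\in s\setminus\{0\}$, and so would contain the line $E_D$. A nonzero form would then vanish on all fibres of $s$. Hence special pencils $s$ contribute at most $1+1$ parameters to the locus $G^+=0$.

Now let $s$ be general, and view it as a function with distinct finite values $u_i=s(p_i)$ on $D=p_1+p_2+p_3$. Put $x_i=x(p_i)$, and let $z_i$ be the value of $x$ at the third point of the fibre through $p_i$. Then $(x,s)$ embeds $\Sigma$ into $\PP^1\times\PP^1$ as a curve
\[
\sum_{i=1}^3A_i(x-z_i)(x-x_i)^2\prod_{j\ne i}(s-u_j)=0 .
\]
Conversely, every smooth curve of this form gives such data. So the triples $(\Sigma,s,D)$ form an irreducible family in which the $x_i$ and $z_i$ are free parameters.

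Put $\eta_i=(x-z_i)\,dx/y$. The form $\varphi_i=\eta_i/(s-u_i)$ has its only pole at $p_i$, with leading coefficient $a_i\neq0$. These three forms correspond to a basis of $W$. For $t=\langle\varphi_1,\varphi_2\rangle$ and polynomials $\sigma$ of degree at most one in $s$, formula (\ref{cup}) gives
\[
G^+(\sigma)=\frac{a_1\eta_2(p_1)\,\sigma(u_1)^2+a_2\eta_1(p_2)\,\sigma(u_2)^2}{u_2-u_1},\qquad
G^-=-\operatorname{diag}\bigl(a_1\eta_1(p_1),\,a_2\eta_2(p_2)\bigr).
\]
Comparing with $\langle\varphi_1,\varphi_3\rangle$, we see that the linear map $G^+$ has rank at least two. So it vanishes for at most one $t$, which completes (i). Finally, at $t=\langle\varphi_1,\varphi_2\rangle$,
\[
\kappa=\frac{\eta_2(p_1)\,\eta_1(p_2)}{\eta_1(p_1)\,\eta_2(p_2)}=\frac{(x_1-z_2)(x_2-z_1)}{(x_1-z_1)(x_2-z_2)} .
\]
This is nonconstant, which proves (ii).
\end{proof}

\begin{theorem}\label{hyp}
Let $g\ge2$. Every $\Sigma$ of genus $g$ has, for each $k\ge g+2$, a conformal Willmore immersion into $\R^4$ with exactly one point of density $k$ and energy $4\pi k$. For generic hyperelliptic $\Sigma$, we have $\N(\Sigma)=\{k\ge g+2\}$.
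\end{theorem}

\begin{proof}
Existence follows from Proposition \ref{plane} and Lemma \ref{inv}. For $k\le g+1$, Lemma \ref{low} and Propositions \ref{r23} and \ref{r4} exclude minimal null forms of every period rank. Only finitely many families were used, so the union of the exceptional sets is closed and has measure zero.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} N.~A'Campo, Tresses, monodromie et le groupe symplectique, Comment. Math. Helv. 54 (1979), 318--327.
\bibitem{AM} A.~Andreotti, A.~Mayer, On period relations for abelian integrals on algebraic curves, Ann. Scuola Norm. Sup. Pisa 21 (1967), 189--238.
\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, Geometry of Algebraic Curves I, Springer, 1985.
\bibitem{Br} R.~Bryant, A duality theorem for Willmore surfaces, J. Differential Geom. 20 (1984), 23--53.
\bibitem{EH} D.~Eisenbud, J.~Harris, Divisors on general curves and cuspidal rational curves, Invent. Math. 74 (1983), 371--418.
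\bibitem{Ha} J.~Harris, Theta-characteristics on algebraic curves, Trans. Amer. Math. Soc. 271 (1982), 611--638.
\bibitem{HMo} J.~Harris, I.~Morrison, Moduli of Curves, Springer, 1998.
\bibitem{HM} D.~Hoffman, W.~Meeks, Embedded minimal surfaces of finite topology, Ann. of Math. 131 (1990), 1--34.
\bibitem{HO} D.~Hoffman, R.~Osserman, The geometry of the generalized Gauss map, Mem. Amer. Math. Soc. 236 (1980).
\bibitem{Kl} S.~Kleiman, The transversality of a general translate, Compositio Math. 28 (1974), 287--297.
\bibitem{LS} T.~Lamm, R.~M.~Sch\"atzle, Conformal Willmore tori in $\R^4$, arXiv:1506.09154.
\bibitem{Le} J.~Lee, Minimal surfaces in $\R^4$ like the Lagrangian catenoid, arXiv:2101.06836.
\bibitem{LY1} J.~Lee, E.~Yeon, Minimal surfaces in $\R^4$ with three planar ends I: Holomorphicity and uniqueness, arXiv:2504.02282.
\bibitem{LY2} J.~Lee, E.~Yeon, Minimal surfaces in $\R^4$ with three planar ends II: Symmetry and nonexistence, arXiv:2610.32111.
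\bibitem{LY3} J.~Lee, E.~Yeon, Embedded minimal surfaces with three ends associated with the Hoffman--Osserman catenoids, arXiv:2610.34856.
\bibitem{LY} P.~Li, S.-T.~Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, Invent. Math. 69 (1982), 269--291.
\bibitem{We} J.~Weiner, On an inequality of P.~Wintgen for the integral of the square of the mean curvature, J. London Math. Soc. (2) 34 (1986).
\end{thebibliography}

\end{document}
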